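# Symplectic Hodge theory on Hölder domains: the sharp exponent is 1/2

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tseng and Wang proved Hodge decompositions for primitive forms on compact symplectic manifolds with smooth boundary. We determine the boundary regularity that this theory requires. We prove the absolute and relative Hodge theorems on every domain of class $C^{0,1/2}$, for the primitive complex, for the filtered complexes of Tsai–Tseng–Yau, and for arbitrary smooth fibre metrics. For primitive forms in dimension at least four, the Hodge theorem holds on all domains with boundary modulus of continuity $\mu$ if and only if $\mu(t)=O(\sqrt t)$. The Laplacians have discrete spectrum on all such domains if and only if $\mu(t)=o(\sqrt t)$. We also find the optimal Sobolev regularity of potentials for the first-order operators, and confirm an isomorphism of relative cohomologies predicted by Tseng and Wang.

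## 1. Introduction

### 1.1 Previous results

On a symplectic $2n$-manifold, the primitive forms carry the elliptic complex [TY]
$$P^0\xrightarrow{\partial_+}\cdots\xrightarrow{\partial_+}P^n\xrightarrow{\partial_+\partial_-}P^n\xrightarrow{\partial_-}\cdots\xrightarrow{\partial_-}P^0 .$$
It is the case $p=0$ of the $p$-filtered complexes of [TTY].

Tseng and Wang [TW] developed its Hodge theory on compact manifolds with **smooth** boundary and a compatible metric. They introduced the boundary conditions $D_\pm,D_{++},N_\pm,N_{--}$ and showed that the corresponding spaces of harmonic fields are finite-dimensional and smooth. They proved three Hodge decompositions in each degree and identified the harmonic fields with absolute and relative primitive cohomology. Their proof verifies the Shapiro–Lopatinski condition and uses the theory of elliptic boundary problems on smooth domains. In [TW, §7] they suggest an extension to $p>0$ and predict a second description of the relative groups. To my knowledge, [TW] is the strongest existing Hodge theorem for these complexes on manifolds with boundary.

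For other complexes, there is a well-developed theory on **Lipschitz** domains. See [P, CM, L] for the de Rham complex and [AH, CH] for BGG complexes. In linear elasticity, quadratic cusps are known to be critical for compactness [W, N, BN]. This is a precedent for the exponent $1/2$ found below, though it concerns a single operator with finite-dimensional kernel.

### 1.2 Setting

Let $(X,\omega)$ be a symplectic $2n$-manifold without boundary. Fix $0\le p\le n-1$ and put
$$r=p+1,\qquad N=n+p,\qquad \psi=\omega^r .$$
We also write $\psi$ for wedge product with $\psi$. This map $\Lambda^k\to\Lambda^{k+2r}$ is injective for $k\le n-r$ and surjective for $k\ge n-r$. Define bundles and operators $D=D_j:E^j\to E^{j+1}$ by
$$E^j=\begin{cases}\Lambda^j/\psi\Lambda^{j-2r},&0\le j\le N,\\ \ker(\psi|_{\Lambda^{j-2r+1}}),&N<j\le 2N+1,\end{cases}
\qquad
\begin{cases}D[a]=[da],&j<N,\\ D[a]=d\psi^{-1}da,&j=N,\\ Db=-db,&j>N.\end{cases}$$

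The Lefschetz decomposition identifies $(E,D)$, up to signs, with the $p$-filtered complex, which is elliptic [TTY, §2.3 and Theorem 3.1]. In the middle degree, $E^N\cong\omega^pP^{n-p}$ and $D[\omega^p\beta]=\partial_+\partial_-\beta$. The order $m_j$ of $D_j$ is $2$ if $j=N$ and $1$ otherwise.

For an open set $\Omega$, let $FH^j(\Omega)$ and $FH^j_c(\Omega)$ be the cohomologies of smooth sections and of compactly supported smooth sections. Fix **any** smooth fibre metrics on the $E^j$ and any volume form $dV$. Let $D^\dagger$ be the formal adjoint.

A *modulus* is a continuous, concave, nondecreasing function $\mu:[0,\infty)\to[0,\infty)$ that vanishes exactly at $0$. An open set $\Omega\Subset X$ is *of class $C^\mu$* if every boundary point has a smooth chart $U$ in which
$$\Omega\cap U=\{x\in U:x_1>\varphi(x')\},\qquad |\varphi(x')-\varphi(y')|\le C\mu(|x'-y'|)\ \text{ on }\mathbb R^{2n-1}.$$
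The chart need not be Darboux. For $\mu(t)=t^\alpha$ we write $C^{0,\alpha}$.

This setting includes every compact symplectic manifold with smooth boundary. Indeed, on a collar one can write $\omega=\mathrm{pr}^*(\omega|_{\partial M})+d\lambda$, and then extend $\lambda$ across the boundary.

We use two Sobolev scales, with $s\in\mathbb R$:

* $H^s_{\rm abs}$ consists of restrictions to $\Omega$ of $H^s$ sections on $X$, with the quotient norm.
* $H^s_{\rm rel}$ consists of $H^s$ sections on $X$ supported in $\overline\Omega$.

Define $C^\infty_{\rm abs}=C^\infty(\overline\Omega)$ and $C^\infty_{\rm rel}$ in the same way. The symbol $\bullet$ denotes abs or rel, and $\bullet'$ denotes the other one. Differential operators act on both scales. The inclusion $H^s_\bullet\subset H^t_\bullet$ is compact for $s>t$, by Rellich's theorem on $X$. Since $\partial\Omega$ has measure zero, $H^0_{\rm abs}=H^0_{\rm rel}=L^2(\Omega)$.

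Define closed operators on $L^2(\Omega)$ by
$$\operatorname{dom}D_{j,\bullet}=\{u\in H^0_\bullet(E^j):Du\in H^0_\bullet(E^{j+1})\}.$$
Thus $D_{\rm abs}$ has no boundary condition, while $D_{\rm rel}$ requires that $D$ of the zero extension lie in $L^2(X)$. The spaces of harmonic fields are
$$\mathcal H^j_\bullet=\ker D_{j,\bullet}\cap\ker D^*_{j-1,\bullet},\qquad
\mathcal H^j=\{u\in L^2:Du=0,\ D^\dagger u=0\text{ in }\Omega\}.$$

These are the boundary conditions of Tseng and Wang. If $\partial\Omega$ is smooth and $u\in C^\infty(\overline\Omega)$, then $u\in\operatorname{dom}D_{\rm rel}$ exactly when $(Du,v)=(u,D^\dagger v)$ for all $v\in C^\infty(\overline\Omega)$. For $p=0$ this is their condition $D_+$, $D_{++}$ or $D_-$, according to the degree [TW, §3.2]. Likewise, $\operatorname{dom}D^*_{\rm abs}$ gives $N_+$, $N_{--}$ or $N_-$.

### 1.3 New results

**Theorem A.** *Let $\Omega$ be of class $C^{0,\alpha}$ with $\frac12\le\alpha\le1$. The following hold for every $j$ and both choices of $\bullet$.*

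1. *The space $\mathcal H^j_\bullet$ is finite-dimensional, and there are orthogonal decompositions into closed subspaces*
$$L^2(\Omega,E^j)=\mathcal H^j_\bullet\oplus\operatorname{ran}D_{j-1,\bullet}\oplus\operatorname{ran}D^*_{j,\bullet},\tag{1}$$
$$L^2(\Omega,E^j)=\mathcal H^j\oplus\operatorname{ran}D_{j-1,\rm rel}\oplus\operatorname{ran}D^*_{j,\rm abs}.\tag{2}$$
2. *$C^\infty(\overline\Omega)$ is a core for $D_{j,\rm abs}$, and $C_c^\infty(\Omega)$ is a core for $D_{j,\rm rel}$.*
3. *Put $\kappa_j=2\alpha-1$ for $j\ne N$, and $\kappa_N=2\alpha$. Every element of $\operatorname{ran}D_{j,\bullet}$ has a preimage in $H^{\kappa_j}_\bullet$. Every element of $\operatorname{ran}D^*_{j,\bullet}$ has a preimage in $H^{\kappa_j}_{\bullet'}$.*
4. *There are natural isomorphisms $\mathcal H^j_{\rm abs}\cong FH^j(\Omega)$ and $\mathcal H^j_{\rm rel}\cong FH^j_c(\Omega)$. The pairing $\int_\Omega u\wedge v$ between $\mathcal H^j_{\rm abs}$ and $\mathcal H^{2N+1-j}_{\rm rel}$ is nondegenerate.*
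5. *If $\Omega$ is of class $C^\mu$ with $\mu(t)=o(\sqrt t)$ as $t\to0$, for example if $\alpha>\frac12$, then*
$$\operatorname{dom}D_{j,\bullet}\cap\operatorname{dom}D^*_{j-1,\bullet}\hookrightarrow L^2\tag{3}$$
*is compact. Equivalently, $D_\bullet^*D_\bullet+D_\bullet D_\bullet^*$ has discrete spectrum.*

For $p=0$, the two cases of (1) together with (2) are the three decompositions of [TW, §4.2]. On Lipschitz domains, part 3 already gives the $H^1$ and $H^2$ potentials that appear there.

**Theorem B.** *Let $0\le p\le n-2$, let $\mu$ be a modulus, and put $\mathfrak m=\limsup_{t\to0}\mu(t)^2/t$. There is a bounded contractible domain of class $C^\mu$ in standard $\mathbb R^{2n}$, with boundary smooth except at one point, such that for every $2p+1\le j\le N-1$:*

1. *If $\mathfrak m=\infty$, the ranges of $D_{j,\rm abs}$ and $D_{2N-j,\rm rel}$ are not closed. Hence (1) fails for both boundary conditions, and both $L^2$ cohomologies are infinite-dimensional.*
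2. *If $\mathfrak m>0$, the embedding (3) is not compact for $\bullet=\rm abs$.*
3. *If $\mu(t)=t^\alpha$ with $\frac12\le\alpha<1$, then for every $s>2\alpha-1$ some element of $\operatorname{ran}D_{j,\rm abs}$ has no preimage in $H^s_{\rm abs}$.*

Together these theorems give an exact answer for $p\le n-2$, and so for primitive forms in every dimension $2n\ge4$:

> The Hodge theorem holds on all $C^\mu$ domains if and only if $\mu(t)=O(\sqrt t)$. The spectra are discrete on all $C^\mu$ domains if and only if $\mu(t)=o(\sqrt t)$.

For $p=n-1$, the decomposition (1) and compactness hold for every positive Hölder exponent (Remark 5.1).

For smooth boundaries we also extend the regularity statement of [TW] to all $p$ and all metrics.

**Theorem C.** *Let $\partial\Omega$ be smooth and let $k\ge1$ be an integer. Suppose $u\in\operatorname{dom}D_{j,\bullet}\cap\operatorname{dom}D^*_{j-1,\bullet}$ satisfies $Du\in H^{(k-m_j)_+}(\Omega)$ and $D^\dagger u\in H^{(k-m_{j-1})_+}(\Omega)$. Then $u\in H^k(\Omega)$. In particular, $\mathcal H^j_\bullet\subset C^\infty(\overline\Omega)$.*

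Corollary 7.1 deduces the isomorphism predicted in [TW, §7].

### 1.4 Method

We construct a de Rham homotopy $K$ that gains $\alpha$ derivatives on a $C^{0,\alpha}$ domain. It combines averaged homotopies as in [CM], kernels supported in horns as in [BIN], and de Rham's composition of local regularizations [dR].

We transfer $K$ to $(E,D)$ through the mapping cone equivalence of Tanaka and Tseng [TT], in the spirit of [AH, CH]. The worst resulting term contains two factors of $K$ and one derivative, so it gains $2\alpha-1$ derivatives.

At $\alpha=\frac12$ this term is only bounded. The remainder in the homotopy formula is still infinitely smoothing, so the Hodge theorem survives even when (3) is not compact.

## 2. The mapping cone

Let $\mathcal C^j=\Lambda^j\oplus\Lambda^{j-2r+1}$, with differential
$$\delta(a,b)=(da+\psi b,\,-db).$$
Choose smooth bundle maps $\sigma:\Lambda^k\to\Lambda^{k-2r}$ such that $\sigma\psi=1$ in degrees $\le n-r$ and $\psi\sigma=1$ in degrees $\ge n+r$. Write $a'=(1-\psi\sigma)a$. Define differential operators $\pi:\mathcal C^j\to E^j$ and $\iota:E^j\to\mathcal C^j$ by
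$$\begin{array}{lll}
j\le N:&\pi(a,b)=[a],&\iota[a]=(a',-\sigma da'),\\[2pt]
j>N:&\pi(a,b)=(1-\sigma\psi)(b+d\sigma a),\quad&\iota b=(0,b).
\end{array}$$
Put $\tau(a,b)=(0,\sigma a)$. The next lemma is the equivalence of [TT]. We verify it because we need the explicit formulas.

**Lemma 2.1.** *The maps $\pi$ and $\iota$ are chain maps, $\pi\iota=1$, and $1-\iota\pi=\delta\tau+\tau\delta$.*

*Proof.* The identity $\pi\iota=1$ is immediate. For $j\le N$ we have $\sigma da'=\sigma da-d\sigma a$ and $\sigma\psi b=b$. For $j>N$ we have $\psi\sigma a=a$, and hence
$$\pi(a,b)=b+d\sigma a-\sigma(\psi b+da).$$
In both cases,
$$(1-\iota\pi)(a,b)=(\psi\sigma a,\ \sigma da-d\sigma a+\sigma\psi b)=(\delta\tau+\tau\delta)(a,b).$$

Clearly $\pi\delta=D\pi$ for $j<N$. For $j\ge N$, the form $-db+d\sigma(da+\psi b)$ is killed by $\psi$, so it equals $\pi\delta(a,b)$. It equals $d\sigma da=D[a]$ when $j=N$, and $-d\pi(a,b)$ when $j>N$. Thus $\pi$ is a chain map.

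Finally, $\iota\pi$ commutes with $\delta$, so $\delta\iota\pi=\iota D\pi$. Composing on the right with $\iota$ gives $\delta\iota=\iota D$. ∎

The wedge product is a perfect pairing $E^j\times E^{2N+1-j}\to\Lambda^{2n}$, because $\ker\psi$ is the annihilator of $\operatorname{im}\psi$. For smooth sections $u$ of $E^j$ and $v$ of $E^{2N-j}$, one of them compactly supported,
$$\int Du\wedge v=\pm\int u\wedge Dv.\tag{4}$$
For $j\ne N$ this is Stokes' theorem. For $j=N$, with $u=[a]$ and $v=[\tilde a]$, Stokes' theorem shows that both sides equal $\pm\int\psi\wedge\sigma da\wedge\sigma d\tilde a$.

Define bundle isomorphisms $\star:E^j\to E^{2N+1-j}$ by $u\wedge\star v=\langle u,v\rangle dV$. Then (4) gives
$$D_j^\dagger=\pm\star^{-1}D_{2N-j}\star.\tag{5}$$

## 3. A de Rham homotopy on Hölder domains

We say that a family of operators *tends to $0$ with gain $a$* if, for every $s$, it is uniformly bounded $H^s\to H^{s+a}$ and tends strongly to $0$ between these spaces.

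An operator on the scale $H^s_\bullet$ is *smoothing* if it maps every $H^s_\bullet$ into $C^\infty_\bullet$. By the closed graph theorem, a smoothing operator that is continuous on the scale is bounded $H^s_\bullet\to H^t_\bullet$ for all $s,t$.

**Proposition 3.1.** *Let $\Omega$ be of class $C^{0,\alpha}$ with $0<\alpha\le1$, and fix $\bullet$. For $0<\varepsilon\le\varepsilon_0$ there are operators $K_\varepsilon$ and $R_\varepsilon$ on the scale $H^s_\bullet(\Lambda^*)$, of degrees $-1$ and $0$, with these properties.*

* (a) *$dK_\varepsilon+K_\varepsilon d=1-R_\varepsilon$.*
* (b) *$R_\varepsilon$ is smoothing, and $K_\varepsilon$ preserves $C^\infty_\bullet$.*
* (c) *As $\varepsilon\to0$, the families $K_\varepsilon$ and $[R_\varepsilon,\psi]$ tend to $0$ with gain $\alpha$, and $R_\varepsilon-1$ tends to $0$ with gain $0$.*
* (d) *If $\alpha<1$ and $\Omega$ is of class $C^\mu$ with $\mu(t)=o(t^\alpha)$, then $\|K_\varepsilon\|_{H^s_\bullet\to H^{s+\alpha}_\bullet}\to0$ for every $s$.*

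*Proof.* Choose charts $U_1,\dots,U_I$, each either a boundary chart or contained in $\Omega$. Choose $\chi_i\in C_c^\infty(U_i,[0,1])$ so that the interiors of the sets $\{\chi_i=1\}$ cover $\overline\Omega$.

Let $c_\varepsilon$ be the largest $\alpha$-Hölder constant of the boundary functions, taken over pairs of points at distance at most $\varepsilon$. Put
$$A=A_\varepsilon=c_\varepsilon+2\varepsilon^{1-\alpha},\qquad
\gamma(t,y)=At^\alpha e_1+ty\quad(0\le t\le\varepsilon,\ |y|\le1).$$
The numbers $A_\varepsilon$ are bounded. In case (d), with the charts chosen of class $C^\mu$, they tend to $0$. Since $At^\alpha\ge c_\varepsilon t^\alpha+2t$,
$$x_1\ge\varphi(x')\quad\Longrightarrow\quad x_1+\gamma_1(t,y)\ge\varphi(x'+ty')+t.\tag{6}$$
So translation by $\gamma$ preserves both the open and the closed epigraph of $\varphi$.

*Local operators.* Take a smooth $\rho\ge0$ supported in the unit ball, with $\int\rho=1$. On forms on $\mathbb R^{2n}$ define
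$$Mu(x)=\int\rho(y)\,u(x+\gamma(\varepsilon,y))\,dy,$$
$$Gu(x)=-\int_0^\varepsilon\!\!\int\rho(y)\,\partial_t\gamma(t,y)\,\lrcorner\,u(x+\gamma(t,y))\,dy\,dt.$$
These are convolutions with compactly supported integrable kernels. Cartan's formula gives $dG+Gd=1-M$.

The kernel of $M$ is smooth. The kernel of $G$ is smooth away from $0$. Indeed, for any $t_0>0$, the part with $t\ge t_0$ is smooth, and the part with $t\le t_0$ is supported in the ball of radius $2At_0^\alpha$. Hence $G$ does not enlarge singular supports.

Write $\check f(\xi)=\int f(y)e^{iy\cdot\xi}dy$. The Fourier multipliers of $M$ and $G$ are
$$\widehat M(\xi)=e^{iA\varepsilon^\alpha\xi_1}\check\rho(\varepsilon\xi),\qquad
\widehat G(\xi)=-\int_0^\varepsilon e^{iAt^\alpha\xi_1}\Big(\alpha At^{\alpha-1}\check\rho(t\xi)e_1+(y\rho)^\vee(t\xi)\Big)\lrcorner\;dt .$$
We have $At^{\alpha-1}\ge2$ for $0<t\le\varepsilon$. So for $\varepsilon\le1$,
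$$|\widehat G(\xi)|\le CA\int_0^\varepsilon \frac{t^{\alpha-1}\,dt}{(1+t|\xi|)^{2}}\le CA\min\big(\varepsilon^\alpha,\langle\xi\rangle^{-\alpha}\big),\tag{7}$$
$$|\nabla\widehat M(\xi)|\le \frac{CA\varepsilon^\alpha}{1+\varepsilon|\xi|}\le CA\langle\xi\rangle^{-\alpha},\tag{8}$$
with $C$ independent of $\varepsilon$. Also $|\widehat M|\le1$, and $\widehat M\to1$ pointwise. By dominated convergence, $G\to0$ with gain $\alpha$ and $M-1\to0$ with gain $0$. Moreover $\|G\|_{H^s\to H^{s+\alpha}}\le CA_\varepsilon$.

For $f\in C_c^\infty$, the commutator $[M,f]$ has Fourier kernel $(\widehat M(\xi)-\widehat M(\eta))\hat f(\xi-\eta)$, up to a constant. By (8) and Peetre's inequality,
$$|\widehat M(\xi)-\widehat M(\eta)|\le C\langle\xi\rangle^{-\alpha}\langle\xi-\eta\rangle^{1+\alpha}.$$
Since $\hat f$ decays rapidly, Young's inequality shows that $[M,f]$ is uniformly bounded $H^s\to H^{s+\alpha}$. It tends to $0$ on Schwartz forms in every Sobolev norm. Therefore $[M,f]\to0$ with gain $\alpha$.

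*Gluing.* Take $\varepsilon_0\le1$ so small that all translates of $\operatorname{supp}\chi_i$ by $\pm\gamma$ stay in a fixed compact subset of $U_i$. Using the coordinates of $U_i$, define operators on $X$ by
$$K_i=\chi_iG,\qquad R_i=1-dK_i-K_id=1+\chi_i(M-1)-d\chi_i\wedge G.$$
Each $R_i$ commutes with $d$. Set
$$R_\varepsilon=R_1\cdots R_I,\qquad K_\varepsilon=\sum_iR_1\cdots R_{i-1}K_i .$$

For $\bullet=\rm abs$, (6) shows that $K_i$ and $R_i$ preserve the distributions that vanish on $\Omega$. So they act on $H^s_{\rm abs}$. For $\bullet=\rm rel$, replace $\gamma$ by $-\gamma$ in the definitions of $M$ and $G$. The estimates are unchanged, and (6) now shows that support in $\overline\Omega$ is preserved.

Property (a) follows by telescoping. Next,
$$\operatorname{sing\,supp}R_iu\subset\operatorname{sing\,supp}u\setminus\operatorname{int}\{\chi_i=1\}.$$
Thus $R_\varepsilon u$ is smooth near $\overline\Omega$. All the operators preserve smooth forms, so (b) holds.

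Finally, $[R_i,\psi]=\chi_i[M,\psi]-d\chi_i\wedge[G,\psi]$ tends to $0$ with gain $\alpha$. The local estimates and the Leibniz rule for commutators now give (c) and (d) for sections supported in a fixed compact neighbourhood of $\overline\Omega\cup\bigcup_i\operatorname{supp}\chi_i$. These statements pass to the quotient $H^s_{\rm abs}$ and to the closed subspace $H^s_{\rm rel}$. ∎

## 4. Homotopy and approximation for the symplectic complex

**Proposition 4.1.** *Let $\Omega$ be of class $C^{0,\alpha}$ with $\alpha\geq\frac12$. There are operators $Q$ and $S$ on the scale $H^s_\bullet(E)$ with*
$$DQ+QD=1-S.\tag{9}$$
*Here $S$ is smoothing, $Q$ preserves $C^\infty_\bullet$, and $Q:H^s_\bullet(E^{j+1})\to H^{s+\kappa_j}_\bullet(E^j)$ is bounded for all $s$. If $\Omega$ is of class $C^\mu$ with $\mu(t)=o(\sqrt t)$, then $\|Q\|_{L^2\to L^2}$ can be made arbitrarily small.*

*Proof.* Write $K=K_\varepsilon$ and $R=R_\varepsilon$. On the cone put
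$$\mathcal K(a,b)=(Ka+K\psi Kb,\,-Kb).$$
Then
$$(\delta\mathcal K+\mathcal K\delta)(a,b)=\big((1-R)a+dK\psi Kb-\psi Kb+K\psi b-K\psi Kdb,\ (1-R)b\big).$$
Substituting $dK\psi Kb=(1-R)\psi Kb-K\psi\,dKb$ gives
$$\delta\mathcal K+\mathcal K\delta=1-\mathcal R,\qquad
\mathcal R(a,b)=\big(Ra+(R\psi K-K\psi R)b,\ Rb\big).$$
The operator $\mathcal R$ is smoothing. By Lemma 2.1, $Q=\pi\mathcal K\iota$ and $S=\pi\mathcal R\iota$ satisfy (9), and $S$ is smoothing.

On sections of $E^{j+1}$, the operator $Q$ is
$$\begin{aligned}
Q[a]&=[Ka'-K\psi K\sigma da'] &&(j<N),\\
Qb&=[K\psi Kb]&&(j=N),\\
Qb&=(1-\sigma\psi)(-Kb+d\sigma K\psi Kb)&&(j>N).
\end{aligned}\tag{10}$$
Each $K$ gains $\alpha$ derivatives, each $d$ loses one, and $\alpha\ge2\alpha-1$. This proves the mapping property.

Every term of (10) contains a factor $K$. So the last assertion follows from Proposition 3.1(d) with $\alpha=\frac12$. ∎

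To identify the adjoints we need smooth approximation in the graph norm. The operator $R\psi K-K\psi R$ above need not gain a full derivative uniformly in $\varepsilon$. We therefore use a different regularization, built from two values of $\varepsilon$.

**Proposition 4.2.** *If $\Omega$ is of class $C^{0,1/2}$, there are smoothing operators $T_\varepsilon$ on the scale $H^s_\bullet(E)$ that commute with $D$ and converge strongly to $1$ on $L^2$.*

*Proof.* Apply Proposition 3.1 with $\alpha=\frac12$. Fix $K=K_{\varepsilon_0}$ and $R=R_{\varepsilon_0}$, and put
$$B_\varepsilon=K[R_\varepsilon,\psi]-R[K_\varepsilon,\psi].$$
This operator is smoothing. By parts (b) and (c) of Proposition 3.1, it tends to $0$ with gain $1$.

The operator $[R_\varepsilon,\psi]$ commutes with $d$, and
$$d[K_\varepsilon,\psi]+[K_\varepsilon,\psi]d=-[R_\varepsilon,\psi].$$
Hence
$$dB_\varepsilon+B_\varepsilon d=(1-R)[R_\varepsilon,\psi]+R[R_\varepsilon,\psi]=[R_\varepsilon,\psi].$$
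This says exactly that $\mathcal T_\varepsilon(a,b)=(R_\varepsilon a+B_\varepsilon b,\,R_\varepsilon b)$ commutes with $\delta$.

So $T_\varepsilon=\pi\mathcal T_\varepsilon\iota$ is smoothing and commutes with $D$. In degrees $\le N$ and $>N$ respectively,
$$T_\varepsilon[a]=[R_\varepsilon a'-B_\varepsilon\sigma da'],\qquad
T_\varepsilon b=(1-\sigma\psi)(R_\varepsilon b+d\sigma B_\varepsilon b).$$
Since $B_\varepsilon\to0$ with gain $1$, these converge in $L^2$ to $[a]$ and $b$. ∎

## 5. Proof of Theorem A

**Finite-dimensionality and (1).** Since $\kappa_j\ge0$, the operator $Q$ is bounded on $L^2$. If $u\in\operatorname{dom}D_\bullet$, then $DQu=u-QDu-Su\in H^0_\bullet$. So $Q$ preserves $\operatorname{dom}D_\bullet$.

The operator $S$ is compact on $L^2$ and commutes with $D$. On the closed subspace $Z=\ker D_{j,\bullet}$, formula (9) gives
$$(1-S)Z\subset\operatorname{ran}D_{j-1,\bullet}\subset Z.$$
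By Riesz–Schauder theory, $(1-S)Z$ is closed and has finite codimension in $Z$. The same is therefore true of $\operatorname{ran}D_{j-1,\bullet}$. Its orthogonal complement in $Z$ is $\mathcal H^j_\bullet$.

All the ranges are closed, so the closed range theorem gives $Z^\perp=\operatorname{ran}D^*_{j,\bullet}$. This proves (1).

**Cores, adjoints and (2).** For $u\in\operatorname{dom}D_\bullet$, Proposition 4.2 gives $T_\varepsilon u\to u$ and $DT_\varepsilon u=T_\varepsilon Du\to Du$. So $C^\infty_\bullet$ is a core for $D_\bullet$.

Every element of $C^\infty_{\rm rel}$ is a $C^\infty$ limit of elements of $C_c^\infty(\Omega)$. To see this, use a partition of unity and translate each boundary piece by $te_1$, with $t\downarrow0$. This proves part 2.

It follows that $D^*_{j,\bullet}$ is $D_j^\dagger$ on the domain $\{v\in H^0_{\bullet'}:D^\dagger v\in H^0_{\bullet'}\}$. By (5),
$$D^*_{j,\bullet}=\pm\star^{-1}D_{2N-j,\bullet'}\,\star.\tag{11}$$

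The closed subspaces $\operatorname{ran}D_{j-1,\rm rel}\subset\ker D_{j,\rm abs}$ and $\operatorname{ran}D^*_{j,\rm abs}$ are orthogonal. The orthogonal complement of their sum is $\ker D^*_{j-1,\rm rel}\cap\ker D_{j,\rm abs}=\mathcal H^j$. This proves (2).

**Potentials.** For $u\in\operatorname{dom}D_{j,\bullet}$, formula (9) gives $Du=D(QDu+Su)$, and $QDu+Su\in H^{\kappa_j}_\bullet$. The assertion for the adjoint follows from (11), since $\kappa_{2N-j}=\kappa_j$.

**Cohomology.** By (1), $\mathcal H^*_\bullet$ is isomorphic to the cohomology of $\operatorname{dom}D_\bullet$. By (9), the inclusion $C^\infty_\bullet\subset\operatorname{dom}D_\bullet$ is a homotopy equivalence with homotopy inverse $S$. It remains to show that the inclusions
$$C^\infty(\overline\Omega)\subset C^\infty(\Omega),\qquad C_c^\infty(\Omega)\subset C^\infty_{\rm rel}\tag{12}$$
induce isomorphisms in $D$-cohomology. By Lemma 2.1, the long exact sequence of the cone, and the five lemma, it suffices to prove this for the de Rham complex.

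Let $\Phi_t$ be the composition of the time-$t$ flows of the vector fields $\chi_i\partial_{x_1}$ over all boundary charts. For $t>0$, each flow maps $\Omega$ into itself. It moves a boundary point into $\Omega$ if $\chi_i>0$ there, and fixes it otherwise. Hence $\Phi_0=\mathrm{id}$ and $\Phi_t(\overline\Omega)\subset\Omega$ for $t>0$.

Consequently $\Phi_1^*$ maps $C^\infty(\Omega)$ into $C^\infty(\overline\Omega)$, and the Cartan homotopy of $\Phi_t$ preserves both spaces. Likewise $(\Phi_1^{-1})^*$ maps $C^\infty_{\rm rel}$ into $C_c^\infty(\Omega)$, and the Cartan homotopy of $\Phi_t^{-1}$ preserves both of those spaces. So the inclusions (12) are homotopy equivalences of de Rham complexes.

**Duality.** By (11), $\int_\Omega u\wedge v$ descends to a pairing between the cohomologies of $\operatorname{dom}D_{\rm abs}$ and $\operatorname{dom}D_{\rm rel}$. If $0\ne u\in\mathcal H^j_\bullet$, then (11) gives $\star u\in\ker D_{2N+1-j,\bullet'}$. Moreover $\int u\wedge\star u=\|u\|^2>0$. So the pairing is nondegenerate on both sides.

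**Compactness.** Let $u\in\operatorname{dom}D_\bullet\cap\operatorname{dom}D_\bullet^*$. Since $Qu\in\operatorname{dom}D_\bullet$, formula (9) gives
$$\|u\|^2=(Qu,D_\bullet^*u)+(QDu,u)+(Su,u).$$
Therefore
$$\|u\|\le\|Q\|\big(\|Du\|+\|D_\bullet^*u\|\big)+\|Su\|.$$
If $\mu(t)=o(\sqrt t)$, we can make $\|Q\|$ arbitrarily small, and $S$ is always compact. So every sequence that converges weakly to $0$ in the graph norm converges to $0$ in $L^2$. ∎

**Remark 5.1.** If $p=n-1$, then $K\psi K$ vanishes except on $1$-forms, so it occurs only in the middle line of (10). In that case $Q$ gains at least $\alpha$ derivatives for every $\alpha>0$. The proofs of (1), finite-dimensionality and compactness then work on every Hölder domain; for compactness, apply Proposition 3.1(d) with a smaller exponent. The same holds for the de Rham complex, with $Q=K$. Thus, for $\mu(t)=t^\alpha$ with $0<\alpha<\frac12$, the domains of Theorem B satisfy the ordinary Hodge theorem and violate the symplectic one.

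## 6. Proof of Theorem B

Put $q=n-r\ge1$. Write $\mathbb R^{2n}=\mathbb R^{2r}\times\mathbb C^q$, with coordinates $(x,z)$ and $x=(x_1,x')$. Then
$$\omega=\omega_0+\omega_1+\dots+\omega_q,$$
where $\omega_0$ is the standard form on $\mathbb R^{2r}$ and $\omega_i$ is the area form of the $z_i$-plane.

We attach to a convex body a sequence of fins, of size $\ell$ in the $x$-directions and $w$ in the $z$-directions.

### 6.1 The domain

Let $W=(0,1)\times\{|x'|<1\}$ and $Y=\{z:1<|z_i|<2\text{ for all }i\}$. Choose a smooth function $\beta(x',z)$ with values in $[0,1]$ that equals $1$ on $\{|x'|\le1\}\times\overline Y$ and has compact support in $\{|x'|<2,\ \frac12<|z_i|<3\text{ for all }i\}$.

Choose $w_k\to0$ with $\mu(w_k)^2/w_k\to\mathfrak m$, and put $\ell_k=\mu(w_k)$. Concavity gives $w_k\le C\ell_k$. After passing to a subsequence, we can choose $o_k\to0$ in $\mathbb R^{2r-1}$ so that the functions
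$$\varphi_k(x',z)=\ell_k\,\beta\big((x'-o_k)/\ell_k,\ z/w_k\big)$$
have disjoint supports in the ball of radius $\frac12$.

At two points a distance $t$ apart, the values of $\varphi_k$ differ by at most
$$C\mu(w_k)\min(1,t/w_k)\le C\mu(t).$$
So $\varphi=\sum_k\varphi_k=\sup_k\varphi_k$ has modulus of continuity $C\mu$.

Let $\Omega_0\subset\{x_1<0\}$ be a bounded smooth convex domain whose boundary contains the unit disc of $\{x_1=0\}$. Set
$$\Omega=\Omega_0\cup\{0\le x_1<\varphi(x',z)\}.$$
This domain is contractible and of class $C^\mu$. Its boundary is smooth away from $0$. The set $\Omega\cap\{x_1>0\}$ is the disjoint union of the open fins $F_k=\{0<x_1<\varphi_k\}$.

### 6.2 An almost closed section on each fin

Fix $j=2r-1+l$ with $0\le l\le q-1$. These are exactly the degrees $2p+1\le j\le N-1$.

Fix $k$, drop it from the notation, and translate $o_k$ to $0$. Then $F\supset\ell W\times wY$, and $\operatorname{vol}F\le CV$ with $V=\ell^{2r}w^{2q}$. All constants below are independent of $k$.

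Choose a $1$-form $\xi^0$ compactly supported in $W$ such that
$$r\,d\xi^0\wedge\omega_0^{r-1}=g^0\omega_0^r,\qquad g^0\not\equiv0.$$
Put $\xi=\ell\sum_i\xi^0_i(x/\ell)\,dx_i$ and $g(x)=g^0(x/\ell)$. Then
$$r\,d\xi\wedge\omega_0^{r-1}=g\,\omega_0^r,\qquad |\xi|\le C\ell,\quad|g|\le C,\quad|dg|\le C/\ell.$$

Let $\lambda$ be the standard linear primitive of $\omega_1+\dots+\omega_q$, and let $\theta_i=\arg z_i$. Set
$$\nu=\lambda\wedge\sum_{i=0}^{r-1}\omega^i\wedge\omega_0^{r-1-i},\qquad e=w^l\,d\theta_1\wedge\dots\wedge d\theta_l .$$
Then $d\nu=\psi-\omega_0^r$ and $de=0$. On $F$ we have $|\nu|\le Cw$ and $|e|\le C$.

Define the $j$-form
$$a=(r\,\xi\wedge\omega_0^{r-1}+g\nu)\wedge e\quad\text{on }F,\qquad a=0\quad\text{on }\Omega\setminus F.$$
It is smooth on $\Omega$, because $\xi$ and $g$ vanish near $x_1=0$. On $F$,
$$da=g\,\psi\wedge e+dg\wedge\nu\wedge e .$$
The first term vanishes in $E^{j+1}$. Hence $u=[a]$ lies in $\operatorname{dom}D_{j,\rm abs}$, and
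$$\|u\|\le C\ell\,V^{1/2},\qquad\|Du\|\le C\,\frac w\ell\,V^{1/2}.\tag{13}$$

### 6.3 A lower bound for every potential

Fix a nonzero $c\in C_c^\infty((1,2))$ with $c\ge0$, and put $c_i=c(|z_i|/w)$. Define closed forms
$$\eta_i=\begin{cases}c_i\,d|z_i|,&i\le l,\\ c_i\,\omega_i,&i>l,\end{cases}\qquad
\eta'=\eta_1\wedge\dots\wedge\eta_{q-1},\qquad \eta=\eta'\wedge\eta_q .$$
Since $l<q$, we have $\eta_q=c_q\omega_q$. Set
$$\zeta=g\,\eta-d(c_q\xi)\wedge\eta'.$$
This is a $(2n-j-1)$-form with compact support in $\ell W\times wY\subset\Omega$.

We claim that $\psi\wedge\zeta=0$. Since $\omega_i\wedge\eta_i=0$,
$$\psi\wedge\eta=\omega_0^r\wedge\eta,\qquad\psi\wedge\eta'=(\omega_0^r+r\,\omega_0^{r-1}\wedge\omega_q)\wedge\eta'.$$
The products $\omega_0^r\wedge\xi$, $\omega_0^r\wedge d\xi$ and $\omega_q\wedge dc_q$ all vanish. Hence
$$\psi\wedge d(c_q\xi)\wedge\eta'=r\,\omega_0^{r-1}\wedge d\xi\wedge\eta=g\,\omega_0^r\wedge\eta,$$
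which proves the claim. Thus $\zeta\in C_c^\infty(\Omega,E^{2N-j})$ and $D\zeta=-dg\wedge\eta$.

Let $v\in\operatorname{dom}D_{j,\rm abs}$ be any section with $Dv=Du$. Testing $D(v-u)=0$ against $\zeta$, and then applying Stokes' theorem, gives
$$\Big|\int v\wedge dg\wedge\eta\Big|=\Big|\int a\wedge dg\wedge\eta\Big|=\Big|\int da\wedge g\eta\Big|.$$
The form $e\wedge\eta$ has top degree in $z$, so $\nu\wedge e\wedge\eta=0$. Therefore
$$\Big|\int v\wedge dg\wedge\eta\Big|=\Big|\int g^2\,\omega_0^r\wedge e\wedge\eta\Big|=c_0V,\tag{14}$$
where $c_0>0$ is independent of $k$ by scaling.

The coefficients of $\eta$ are fixed test functions of $z/w$. For $0\le s<1$, the function $|\varsigma|^{-2s}$ is locally integrable on $\mathbb R^{2q}$. Plancherel's theorem and scaling then give
$$\|dg\wedge\eta\|_{H^{-s}(\mathbb R^{2n})}\le C\|dg\|_{L^2(\mathbb R^{2r})}\,\big\||\varsigma|^{-s}\hat\eta(\varsigma)\big\|_{L^2(\mathbb R^{2q})}\le C\ell^{-1}w^sV^{1/2}.$$
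Apply (14) to an arbitrary $H^s$ extension of $v$. We obtain a constant $c_*>0$, depending on $s$ but not on $k$, such that
$$\|v\|_{H^s_{\rm abs}}\ge c_*\,\ell\,w^{-s}V^{1/2}\qquad\text{whenever }Dv=Du.\tag{15}$$

### 6.4 Conclusion

Restore the index $k$. By (13) and (15), every solution of $Dv=Du_k$ satisfies
$$\|v\|_{H^s_{\rm abs}}\ge C^{-1}\,\frac{\mu(w_k)^2}{w_k^{1+s}}\,\|Du_k\|.\tag{16}$$
Also $Du_k\neq0$, since otherwise $v=0$ would contradict (15).

*Part 1.* If $\operatorname{ran}D_{j,\rm abs}$ were closed, there would be solutions with $\|v\|\le C\|Du_k\|$. For $\mathfrak m=\infty$ this contradicts (16) with $s=0$.

For the relative statement, let $D_{2N-j,\min}$ be the closure of $D_{2N-j}$ on $C_c^\infty(\Omega)$. It is conjugate by $\star$ to $\pm D^*_{j,\rm abs}$, so its range is not closed either. The core property has not been proved on these rougher domains, so we treat $D_{2N-j,\rm rel}$ directly.

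Each $u_k$ lies in $C^\infty(\overline\Omega)$. Indeed, its defining formula is smooth near $\overline{F_k}$, it vanishes for $x_1$ near $0$, and $F_k$ has positive distance from the other fins. Hence (4) holds for $u_k$ paired with any $h\in\operatorname{dom}D_{2N-j,\rm rel}$. If $Dh=D\zeta_k$, then (14) gives
$$c_0V_k=\Big|\int Du_k\wedge h\Big|\le C\frac{w_k}{\ell_k}V_k^{1/2}\|h\|.$$
Since $\|D\zeta_k\|\le C\ell_k^{-1}V_k^{1/2}$, it follows that $\|h\|\ge C^{-1}(\ell_k^2/w_k)\|D\zeta_k\|$. So $\operatorname{ran}D_{2N-j,\rm rel}$ is not closed.

A summand of an orthogonal decomposition is closed. The range of a closed operator is also closed if it has finite codimension in a closed subspace. These two facts give the remaining assertions.

*Part 2.* The sections $u_k/(\ell_kV_k^{1/2})$ are bounded in $L^2$ and have disjoint supports, so they tend weakly to $0$. Let $v_k$ be their orthogonal projections onto $(\ker D_{j,\rm abs})^\perp$.

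Then $v_k\to0$ weakly and $D^*_{j-1,\rm abs}v_k=0$. Also $\|Dv_k\|\le Cw_k/\ell_k^2$, which is bounded when $\mathfrak m>0$. But $\|v_k\|\ge c_*$ by (15). So (3) is not compact.

*Part 3.* We may assume $s<1$. The range is closed by Theorem A. If every element of it had a preimage in $H^s_{\rm abs}$, the open mapping theorem would give solutions with $\|v\|_{H^s_{\rm abs}}\le C\|Du_k\|$. This contradicts (16), because $w_k^{2\alpha-1-s}\to\infty$. ∎

## 7. Smooth boundaries

### Proof of Theorem C

Write $m=m_j$ and $m'=m_{j-1}$. At the two ends of the complex, omit the missing operator. Use Proposition 4.1 with $\alpha=1$.

For any $v\in L^2(\Omega,E^j)$ we have $Qv\in H^{m'}_\bullet$. The duality between $H^{m'}_\bullet$ and $H^{-m'}_{\bullet'}$ gives $(DQv,v)=\langle Qv,D^\dagger v\rangle$. Pairing (9) with $v$ therefore yields
$$\|v\|\le C\big(\|Dv\|_{H^{-m}_\bullet}+\|D^\dagger v\|_{H^{-m'}_{\bullet'}}+\|v\|_{H^{-1}_\bullet}\big)\qquad\text{for all }v\in L^2.\tag{17}$$
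No boundary condition on $v$ is needed, so we can apply (17) to difference quotients.

*Tangential derivatives.* Fix connections on the bundles. A *word* is a product $Z=\nabla_{V_1}\cdots\nabla_{V_l}$, where the $V_i$ are compactly supported vector fields tangent to $\partial\Omega$. We show by induction on the length that $Zu\in L^2$ for words of length at most $k$, with the same value in both scales.

Assume this for lengths at most $l<k$. Let $v=Zu$ with $Z$ of length $l$, and let $V$ be tangent to $\partial\Omega$. Commuting operators gives
$$\nabla_VDv=\nabla_VZ\,Du+\sum_\nu P_\nu Z_\nu u,$$
where each $P_\nu$ has order at most $m$ and each $Z_\nu$ is a word of length at most $l$. The sum lies in $H^{-m}_\bullet$ by induction.

The first term also lies in $H^{-m}_\bullet$. Tangential derivatives commute with zero extension on $H^1(\Omega)$, so the first $(k-m)_+$ letters keep $Du$ in $L^2$, and at most $m$ letters remain. The same argument gives $\nabla_VD^\dagger v\in H^{-m'}_{\bullet'}$.

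Let $U_h$ be the group generated by $\nabla_V$, given by parallel transport along the flow of $V$. It acts on both scales. Put $\Delta_h=(U_h-1)/h$. Then
$$\Delta_hf=\frac1h\int_0^hU_t\nabla_Vf\,dt,\qquad[P,\Delta_h]=U_h\,\frac{U_{-h}PU_h-P}{h}.$$
If $P$ is a differential operator, the last quotient is a differential operator of at most the same order, with coefficients bounded in $C^\infty$ as $h\to0$.

Hence the right side of (17), applied to $\Delta_hv$, stays bounded as $h\to0$. A weak $L^2$ limit of $\Delta_hv$ equals $\nabla_Vv$ in both scales. This completes the induction.

*Normal derivatives.* Since the complex is elliptic, the operator
$$\square=(D^\dagger D)^{2/m}+(DD^\dagger)^{2/m'}$$
is elliptic of order four. By hypothesis, $\square u\in H^{k-4}(\Omega)$.

We show by induction on $i\le k$ that $Zu\in H^i(\Omega)$ for all words of length at most $k-i$. The case $i=0$ was just proved. Assume the claim for some $i<k$. Let $v=Zu$ with $Z$ of length at most $k-i-1$. By a second induction on the length, assume that shorter words map $u$ into $H^{i+1}$. Then
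$$\square v=Z\square u+[\square,Z]u\in H^{i-3}(\Omega).$$

Work in a boundary chart where $\Omega=\{x_1>0\}$. There $v$ and its first tangential derivatives lie in $H^i$. So every derivative of $v$ of order at most four, except possibly $\partial_1^4v$, lies in $H^{i-3}$. The coefficient of $\partial_1^4$ in $\square$ is invertible, so $\partial_1^4v\in H^{i-3}$ as well.

The Lions–Nečas lemma states that on a bounded Lipschitz domain, for $s\in\mathbb Z$, the conditions $f,\nabla f\in H^s$ imply $f\in H^{s+1}$ (see [AG, §2]). Applying it four times on a half-ball gives $v\in H^{i+1}$ near the boundary. Interior elliptic regularity handles the rest of $\Omega$. The case $i=k$ is the theorem. ∎

### The relative cohomology of Tseng and Wang

Let $M=\overline\Omega$ have smooth boundary. Let $FH^*(M,\partial M)$ be the cohomology of $C^\infty(M,E)\cap\operatorname{dom}D_{\rm rel}$. For $p=0$ this is the relative primitive cohomology of [TW, §5.2].

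For a closed collar $T$ of $\partial M$, let $FH^*_R(M,T)$ be the cohomology of
$$C^\infty(M,E^j)\oplus C^\infty(T,E^{j-1}),\qquad(u,v)\mapsto(Du,\ u|_T-Dv).$$
The case $p=0$ of the following statement is predicted in [TW, §7].

**Corollary 7.1.** *$FH^j_R(M,T)\cong FH^j_c(\Omega)\cong\mathcal H^j_{\rm rel}\cong FH^j(M,\partial M)$ for all $j$.*

*Proof.* Restriction of smooth sections from $M$ to $T$ is surjective. Its kernel is the complex $C^\infty_{\rm rel}$ of the domain $\Omega'=M\setminus T$. So $FH^*_R(M,T)$ is the cohomology of that kernel, which is $FH^*_c(\Omega')$ by (12).

The inclusion $\Omega'\subset\Omega$ induces an isomorphism in compactly supported de Rham cohomology. By Lemma 2.1 and the five lemma, it also induces one on $FH_c^*$. This gives the first isomorphism. The second is Theorem A(4).

For the third, harmonic fields are smooth by Theorem C, and they are orthogonal to exact sections. So $\mathcal H^j_{\rm rel}$ injects into $FH^j(M,\partial M)$.

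Conversely, let $u\in\ker D_{j,\rm rel}$ be smooth. By (1), $u=h+Dv$ with $h\in\mathcal H^j_{\rm rel}$ and $v\in\operatorname{dom}D_{\rm rel}$ orthogonal to $\ker D_{\rm rel}$. Then $D^*_{\rm rel}v=0$ and $Dv=u-h$ is smooth. By Theorem C, $v$ is smooth. So $u$ and $h$ define the same class. ∎
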